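# Exact Multipartite Entanglement in the Random Ising Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the critical random Ising chain, numerical renormalization indicates that the averaged mutual information ($\mathcal I$) and negativity ($\mathcal E$) of two intervals of length $\ell$ at distance $r=\alpha\ell$ approach universal functions of $\alpha$. Here we calculate these functions. Their Laplace transforms are obtained exactly, for arbitrary lengths, from one second-order differential equation. At large $\alpha$ the negativity decays as $\alpha^{-11/4}e^{-\pi\sqrt{2\alpha}}$ and the mutual information as $\alpha^{-(3-\sqrt5)/2}$, both with explicit amplitudes. The negativity is not a function of the cross ratio. We also prove, without assuming the renormalization group, that these results describe the exact ground state whenever the logarithms of the couplings have finite variance.

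## I. Introduction

The entanglement of one interval grows logarithmically in both clean and random critical chains. Two separated intervals $A_1$ and $A_2$ reveal more. Their correlations are measured, in bits, by

$$
\mathcal I=\mathcal S_{A_1}+\mathcal S_{A_2}-\mathcal S_{A_1\cup A_2},\qquad
\mathcal E=\log_2\big\|\rho_{A_1\cup A_2}^{\,\mathsf t_2}\big\|_1 ,
$$

where $\mathcal S$ is the von Neumann entropy and $\mathsf t_2$ transposes the spins of $A_2$.

We study the random Ising model (RIM),

$$
\mathcal H=-\sum_i J_i\sigma^x_i\sigma^x_{i+1}-\sum_i h_i\sigma^z_i .
$$

The $J_i$ and $h_i$ are two independent i.i.d. sequences of positive numbers. We assume that $\ln J$ and $\ln h$ have equal means and finite variances, not both zero. The intervals have $\lfloor\ell_1N\rfloor$ and $\lfloor\ell_2N\rfloor$ spins and are $\lfloor rN\rfloor$ spins apart. They lie in the middle of an open chain of $L=\lfloor\Lambda N\rfloor$ spins. The scaling limit is $N\to\infty$, followed by $\Lambda\to\infty$.

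The strong disorder renormalization group (SDRG) describes the ground state as a product of GHZ clusters [1], and gives the entropy of one interval [2]. For random singlet chains it gives $\mathcal I=2\mathcal E$ in closed form [3]. Zou, Ansell and Kovács [4] showed that the RIM behaves differently. They reduced both measures to cluster counts, derived a bound, and found numerical evidence for universality. They left the analytic calculation open, and suggested the random potential representation as a route. Breach [5] recently argued heuristically that a cluster spans two distant regions with probability $\sim r^{-\eta}$. Here

$$
\eta=\tfrac12(3-\sqrt5)
$$

is Fisher's correlation exponent. It also governs the probability of no entanglement across a cut [6].

We solve the problem posed in Ref. [4]. The full scaling functions are Eqs. (8) and (9), and their asymptotics are Eqs. (13)–(15). Section V shows that they hold for the Hamiltonian itself.

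## II. Cluster Counting with Arcs

In terms of $n=2L$ Majorana operators, $\mathcal H=i\sum_jt_j\gamma_j\gamma_{j+1}$, with $t_{2i-1}=h_i$ and $t_{2i}=J_i$. We picture spin $i$ between $\gamma_{2i-1}$ and $\gamma_{2i}$. The SDRG pairs the Majoranas by non-crossing *arcs*; see Refs. [5,7] for related pictures.

An arc is a *field arc* if its left end is odd, and a *bond arc* otherwise. The *children* of an arc are the maximal arcs below it, and they have the opposite type. Its *face* is the part of its span that the children do not cover.

A state with $i\gamma\gamma'=\pm1$ on every arc is, up to Pauli operators, a product of GHZ clusters, one on the face of each field arc. Indeed, a childless arc fixes either $\sigma^z_i$ or $\sigma^x_i\sigma^x_{i+1}$, and we can remove it and iterate.

Let $M$ be the interval between $A_1$ and $A_2$, and let $X$ be the exterior. Let $k$ count the arcs from $A_1$ to $A_2$, and $k'$ those from $M$ to $X$. At most one of $k,k'$ is nonzero.

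If $k'\ge1$, no face meets both intervals. If $k'=0$, the faces that meet both are those of the lowest $k+1$ arcs covering $M$. Among these, the lowest extends into $M$ and the highest into $X$, whenever they are clusters. The others are confined to $A_1\cup A_2$.

A cluster meeting both intervals adds $(2,1)$ to $(\mathcal I,\mathcal E)$ if it is confined to them, and $(1,0)$ otherwise [4]. Since the types alternate,

$$
\begin{aligned}
\mathcal I&=k+\mathbf 1[\,k=k'=0\text{ and the lowest arc covering }M\text{ is a field arc}\,],\\
\mathcal E&=\#\{\text{field arcs from }A_1\text{ to }A_2,\text{ other than the lowest of the }k\text{ arcs}\}.
\end{aligned}\tag{1}
$$

Decimation preserves differences of the potential $U_{j+1}=U_j+(-1)^j\ln t_j$. At the fixed point, $U$ becomes a Brownian motion $W$ [1,8], which we normalize to variance 2 per unit length.

A point is a $\Gamma$-minimum if, on each side, $W$ climbs by $\Gamma$ before falling below its value at that point. $\Gamma$-maxima are defined likewise. These extrema alternate and cut the path into *slopes* of heights $\Gamma+\zeta$. As $\Gamma$ grows, a slope fuses with its two neighbors when $\zeta$ reaches 0. Its ends then form an arc of height $\Gamma$, which is a field arc if the slope rises. On a finite segment we set $W=+\infty$ to its left and $W=-\infty$ to its right.

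By ergodicity of Brownian scaling, a given point of the line is almost surely covered by arcs that extend arbitrarily little, and by arcs that extend arbitrarily far, on both sides.

The symmetry $W\to-W$ exchanges the two types of arc. Writing $\mathcal B=\overline k$, we obtain from Eq. (1)

$$
\overline{\mathcal I}=\mathcal B+\tfrac12P(k=k'=0),\qquad
\overline{\mathcal E}=\tfrac12\overline{(k-1)_+}=\tfrac12\big[\mathcal B-P(k\ge1)\big],\tag{2}
$$

$$
\overline{\mathcal I}-\overline{\mathcal E}=\tfrac12\big[\mathcal B+P(k'=0)\big].\tag{3}
$$

## III. Analytic Results

We use the following theorem of Neveu and Pitman [9]; see also Refs. [8,10]. The $\Gamma$-extrema form a stationary renewal process of density $2/\Gamma^2$. The slopes are independent paths. Up to sign they have a common law, which is invariant under reversal. Their length $l$ and excess height $\zeta$ satisfy

$$
\overline{e^{-pl}\,\mathbf 1[\zeta\in d\zeta]}=s_p\,e^{-\omega_p\zeta}d\zeta,\qquad
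s_p=\frac{\sqrt p}{\sinh\Gamma\sqrt p},\quad \omega_p=\sqrt p\coth\Gamma\sqrt p .\tag{4}
$$

Setting $\zeta=0$ shows that arcs have density $2\Gamma^{-2}f_\Gamma(l)\,d\Gamma\,dl$ per unit length. Here $f_\Gamma$ is the inverse transform of $s_p$,

$$
f_\Gamma(l)=\frac{2\pi^2}{\Gamma^3}\sum_{j\ge1}(-1)^{j+1}j^2e^{-\pi^2j^2l/\Gamma^2}.\tag{5}
$$

Integrating over $\Gamma$ gives the density $1/(6l^2)$. Therefore

$$
\mathcal B=-\tfrac16\ln(1-x),\qquad \overline{k'}=-\tfrac16\ln x,\qquad x=\frac{\ell_1\ell_2}{(\ell_1+r)(\ell_2+r)} .\tag{6}
$$

This identifies $\mathcal B$ with the bound of Ref. [4]. Equation (2) sharpens the inequality $\overline{\mathcal E}\le\mathcal B\le\overline{\mathcal I}$ found there to

$$
\mathcal B\le\overline{\mathcal I}\le\mathcal B+\tfrac12,\qquad \tfrac12(\mathcal B-1)\le\overline{\mathcal E}\le\tfrac12\mathcal B .
$$

To state the full solution, define

$$
\widetilde{\mathcal E}=p_1p_2\iiint_0^\infty d\ell_1\,dr\,d\ell_2\;e^{-p_1\ell_1-p_0r-p_2\ell_2}\,\overline{\mathcal E},
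$$

and likewise $\widetilde{\mathcal I}$. With primes on functions denoting $\Gamma$-derivatives, put

$$
\mathcal L_{p,q}\,y=y''-(\omega_p+\omega_q)y'+\omega_p\omega_q\,y,\qquad
S_i=\frac{s_{p_0}-s_{p_i}}{p_i-p_0},\qquad S_{12}=\frac{S_1-S_2}{p_2-p_1}.\tag{7}
$$

Let $y_{12}$, $y_1$ and $y_2$ be the unique solutions of

$$
\mathcal L_{p_1,p_2}\,y_{12}=S_{12},\qquad \mathcal L_{p_0,0}\,y_i=S_i
$$

that are $O(\Gamma^3)$ at $\Gamma=0$. Let $g_i=y_i'/\cosh\Gamma\sqrt{p_0}$. **Our main result is**

$$
\widetilde{\mathcal E}=\int_0^\infty\frac{d\Gamma}{\Gamma^2}\,s_{p_1}s_{p_2}\,y_{12},\tag{8}
$$

$$
\widetilde{\mathcal I}-\widetilde{\mathcal E}=\int_0^\infty\frac{d\Gamma}{\Gamma^2}\,\big(s_{p_0}g_1g_2+S_1g_2+S_2g_1+S_{12}\big).\tag{9}
$$

Both formulas follow from one flow equation, which we solve by an extension of Fisher's method [1]. The *gaps* of a $\Gamma$-slope are the maximal arcs of height less than $\Gamma$ inside it. Assign to the slope the weight

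$$
w=\sum_{\rm gaps}e^{-pd-qd'}\varphi(\lambda),
$$

where $\lambda$ is the length of a gap, and $d,d'$ are its distances to the two ends of the slope. When three slopes fuse, $\zeta=\zeta_1+\zeta_3$ and

$$
w=w_1e^{-q(l_2+l_3)}+e^{-p(l_1+l_2)}w_3+e^{-pl_1}\varphi(l_2)e^{-ql_3}.
$$

Let $Q(\zeta)\,d\zeta=\overline{w\,\mathbf 1[\zeta\in d\zeta]}$, and let $\hat Q(z)$ be its Laplace transform. A slope is absorbed by the decimation of a neighbor at rate $2/\Gamma$, which cancels the decay of the density $2/\Gamma^2$. Independence and Eq. (4) then give

$$
\partial_\Gamma\hat Q=z\hat Q-Q(0)+\Big(\frac{s_p^2}{z+\omega_p}+\frac{s_q^2}{z+\omega_q}\Big)\hat Q+S\,\Theta,\qquad
\Theta=\frac{s_ps_q}{(z+\omega_p)(z+\omega_q)},
$$

with $S=\int f_\Gamma(l)\varphi(l)\,dl$.

Insert $\hat Q=\Theta\,(zy+y')$, and use $s_p'=-\omega_ps_p$ and $\omega_p'=-s_p^2$. After division by $\Theta$, the terms in $z^2$ and $z$ cancel. What remains is $\mathcal L_{p,q}y=S$.

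Gaps born at scale $\Gamma_0$ enter with $y=0$ and $y'=S(\Gamma_0)$. They then follow the homogeneous flow. This flow is a shift plus a bounded convolution in $\zeta$, so its solution is unique. Hence

$$
y=\int_0^\Gamma G(\Gamma,\Gamma_0)S(\Gamma_0)\,d\Gamma_0,\qquad
G=\frac{s_ps_q|_{\Gamma_0}}{\sqrt5}\big[Y(\Gamma)Z(\Gamma_0)-Z(\Gamma)Y(\Gamma_0)\big].\tag{10}
$$

Here $Y$ and $Z$ are the Frobenius solutions of the homogeneous equation,

$$
Y=\Gamma^{3-\eta}\big[1+O(\Gamma^2)\big],\qquad Z=\Gamma^{\eta}\big[1+O(\Gamma^2)\big].\tag{11}
$$

For $S=O(\Gamma)$, Eq. (10) is the unique solution of order $\Gamma^3$. The two quantities we need are

$$
Q(0)=s_ps_q\,y,\qquad \overline w=\frac{y'}{\cosh\Gamma\sqrt p\,\cosh\Gamma\sqrt q}.\tag{12}
$$

For a fixed source $S\ge0$, both decrease with $p$ and $q$, because the weights do. Appendices A and B choose $\varphi$ so that Eq. (12) gives Eqs. (9) and (8).

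## IV. Distant and Nearby Intervals

All limits in this section are taken after the scaling limit. The symbol $\simeq$ means that the ratio tends to 1.

For $r\to\infty$, Appendix B gives

$$
\overline{\mathcal E}\simeq256\sqrt2\,\pi^{3/2}\Big(\frac{\ell_1+\ell_2}{2\sqrt{\ell_1\ell_2}}\Big)^{5}\chi^{-11/2}e^{-\chi},\qquad
\chi=\pi\sqrt{\frac r{\ell_1}+\frac r{\ell_2}}.\tag{13}
$$

For equal lengths this is $2^{23/4}\pi^{-4}\,\alpha^{-11/4}e^{-\pi\sqrt{2\alpha}}$. It replaces the two approximations of Ref. [4], one of which turns negative, while the other decays as $\alpha^{-4}$.

The fast decay has a simple origin. Both short intervals must contain a rise of height $\Gamma$, while the potential stays in a strip of width $\Gamma$ over the long distance $r$.

Since $x\simeq\ell_1\ell_2/r^2$, the value of $\chi$ at a fixed small $x$ still depends on $\ell_1/\ell_2$. Thus $\overline{\mathcal E}$ is not a function of the cross ratio, in contrast to random singlet chains [3].

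In the same limit, Appendix A gives

$$
\overline{\mathcal I}\simeq\mathcal A\Big(\frac{\ell_1\ell_2}{r^2}\Big)^{\eta/2},\qquad
\mathcal A=\frac{c_0^2}{5\,[(\eta/2)!]^2\,(-\eta)!}\int_0^\infty\frac{Y'(\Gamma)^2\,d\Gamma}{\Gamma^2\sinh\Gamma\cosh^2\Gamma}.\tag{14}
$$

Here $Y$ belongs to $\mathcal L_{1,0}$, factorials are defined by Euler's gamma function, and

$$
c_0=\int_0^\infty t^{\eta-2}\Big(\frac1t-\frac1{\sinh t}\Big)dt .
$$

For equal lengths and $\alpha\to0$, Appendix B gives

$$
\begin{aligned}
\overline{\mathcal I}&=\tfrac16\ln\tfrac1{2\alpha}+a\,\alpha^{\eta/2}+o(\alpha^{\eta/2}),\\
\overline{\mathcal E}&=\tfrac1{12}\ln\tfrac1{2\alpha}-\tfrac12+a\,\alpha^{\eta/2}+o(\alpha^{\eta/2}),
\end{aligned}\tag{15}
$$

with the same universal $a>0$. The ratio $\overline{\mathcal I}/\overline{\mathcal E}$ therefore tends to the random singlet value 2, but only logarithmically. The slowly decaying correction, with $\eta/2\approx0.19$, lowers the apparent slope of $\overline{\mathcal I}$ against $\ln(1/\alpha)$. This is consistent with the slope $0.102<1/6$ fitted in Ref. [4].

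As a further comparison, take $\alpha=1/32$. Equations (3) and (6), with $P(k'\ge1)\le\overline{k'}$, give $0.729<\overline{\mathcal I}-\overline{\mathcal E}<0.735$. The fits of Ref. [4], made on finite rings, give about $0.74$.

## V. The Exact Ground State

So far we have worked at the SDRG fixed point. For the exact ground state, $\mathcal I$ is a difference of divergent entropies, and $\mathcal E$ has no dimension-independent continuity in trace norm. Their finite limits therefore need a separate argument.

**Theorem.** *Under the assumptions of Sec. I, the pair $(\mathcal I,\mathcal E)$ of the exact ground state converges in law, in the scaling limit, to the integers of Eq. (1) for the Brownian arcs. The disorder averages also converge. They are thus independent of the disorder distribution and are given by Eqs. (8) and (9).*

The proof is in Appendices C and D. It writes the fermion resolvent in terms of a monomer–dimer model, whose monomers concentrate at the $\Gamma$-extrema. The remaining modes factorize around the four boundaries of the intervals.

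The link between dimers and low-energy states was used heuristically in Ref. [11]. Localization at Brownian extrema has been established for Sinai's walk [10] and for domain walls of the random field Ising chain [12]. It has also been studied for the lowest state of a random hopping chain [13]. We prove directly the form that we need.

## VI. Discussion

We have calculated the two scaling functions observed in Ref. [4] and proved their universality for the quantum Hamiltonian. They are controlled by different events. Mutual information only requires each interval to retain an active spin, which costs a power of the distance. Negativity requires a whole cluster to be confined to the intervals, which costs a stretched exponential.

At intermediate $\alpha$, the solution is a Laplace transform that we have not inverted in closed form. The theorem gives no rate of convergence. Natural extensions are rings of finite aspect ratio, more than two intervals, and the crossover away from criticality.

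## Appendix

### A. Calculating $\mathcal I-\mathcal E$

**Derivation of Eq. (9).** By Eq. (3), $2(\overline{\mathcal I}-\overline{\mathcal E})$ is the mean number $k+\mathbf 1[k'=0]$ of faces, of either type, that meet both intervals.

Let $K$ be a slope with the interiors of its gaps removed. In a fusion, $K=K_1\cup K_3$, and $K_2$ becomes a face. Each face that meets both intervals therefore comes from exactly one fusion in which $K_1$ meets only $A_1$ and $K_3$ meets only $A_2$. Conversely, each such fusion leads to one such face.

The arc created in this fusion starts in $A_1$ or $M$, and ends in $M$ or $A_2$. If it starts in $A_1$, the condition on $K_1$ is automatic. If it starts in $M$, at a distance $d$ from $A_1$, then $K_1$ must meet $[d,d+\ell_1]$, measured from the end of its slope.

The transform makes $\ell_1$ exponentially distributed with rate $p_1$, and integrates over $d$ with weight $e^{-p_0d}$. Almost every point of a slope lies in a gap. An interval starting in a gap meets $K$ exactly when it reaches the far end of that gap. The transformed probability is thus $\overline w$ with

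$$
p=p_0,\qquad q=0,\qquad \varphi(\lambda)=\int_0^\lambda e^{-p_0u-p_1(\lambda-u)}du .
$$

The source is $S_1$, so this probability equals $g_1$ by Eq. (12). The other side gives $g_2$ independently.

The arc itself contributes $s_{p_0}$ if both ends are in $M$. It contributes $S_i$ if one end is in $A_i$ and the other in $M$, and $S_{12}$ if it joins $A_1$ to $A_2$. Integrating against the density $2\,d\Gamma/\Gamma^2$ gives Eq. (9). Its first three terms are the transform of $\frac12P(k'=0)$.

As a check, take $p_1=p_2=0$ and $p_0=1$. Then $y_i=\sinh\Gamma-\Gamma$. The first three terms combine to $-\partial_\Gamma[(1-\operatorname{sech}\Gamma)/\Gamma^2]$, whose integral is $\frac12$. This is correct, since $k'=0$ for infinite intervals.

**Large distance.** Set $p_0=1$, and let $p_1,p_2\to\infty$ at a fixed ratio. Substituting $\Gamma_0=t/\sqrt{p_i}$ in Eq. (10) gives

$$
p_i^{\eta/2}\,g_i\to\frac{c_0}{\sqrt5}\,\frac{Y'(\Gamma)}{\cosh\Gamma}.
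$$

Monotonicity in $p_0$ gives the bound $g_i\le\text{const}\cdot p_i^{-\eta/2}\Gamma^{2-\eta}$. Dominated convergence therefore applies to the first term of Eq. (9), which is of order $(p_1p_2)^{-\eta/2}$. Since $S_i\le\min(\Gamma/6,\,2/(p_i\sinh\Gamma))$ for $p_i\ge2$, the next two terms are only $O(1/p_i)$.

Scaling restores a factor $p_0^{\eta-1}$ in the leading term. The probability $P(k'=0)$ increases with $\ell_1$ and $\ell_2$, and so, by scale invariance, decreases with $r$. The continuity theorem for Laplace transforms, together with this monotonicity, allows us to invert the limit pointwise. Finally, $\mathcal B$ and $\overline{\mathcal E}$ are $O(r^{-2})$, and Eq. (14) follows.

### B. Calculating $\mathcal E$

**Derivation of Eq. (8).** The number $(k-1)_+$ counts parent–child pairs in which the child covers $M$ and the parent ends in $A_1$ and $A_2$. The children of an arc are the gaps of its slope at $\zeta=0$.

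The transform of the mean count is therefore $\int2\Gamma^{-2}Q(0)\,d\Gamma$, with $p=p_1$, $q=p_2$ and

$$
\varphi(\lambda)=\iint_{u,v>0,\;u+v<\lambda}e^{-p_1u-p_2v-p_0(\lambda-u-v)}du\,dv .
$$

The source is $S_{12}$, and Eqs. (2) and (12) give Eq. (8).

**Large distance.** Let $H_\Gamma(d_1,d_2)$ be the probability that the parent of an arc of height $\Gamma$ extends beyond it by at most $d_1$ on the left and $d_2$ on the right. Then

$$
\overline{\mathcal E}=\int_0^\infty\frac{d\Gamma}{\Gamma^2}\int_0^{\ell_1}\!du\int_0^{\ell_2}\!dv\;f_\Gamma(r+u+v)\,H_\Gamma(\ell_1-u,\ell_2-v).
$$

The parent contains the two slopes adjacent to the child. Hence

$$
H_\Gamma\le\mu(d_1/\Gamma^2)\,\mu(d_2/\Gamma^2),
$$

where $\mu$ is the distribution function of the slope length at $\Gamma=1$. This length has transform $\operatorname{sech}\sqrt p$, so $\mu(\tau)\simeq2\operatorname{erfc}(1/(2\sqrt\tau))$ as $\tau\to0$.

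The bound is asymptotically exact as $d_i/\Gamma^2\to0$. The fused slope is itself the parent if the next slope on each side is higher than it. This has conditional probability $e^{-2(\zeta_1+\zeta_3)/\Gamma}$. Moreover, a Chernoff bound from Eq. (4) gives, for every $\epsilon>0$,

$$
P(l\le d,\ \zeta>\epsilon\Gamma)\le2e^{-(1+\epsilon)^2\Gamma^2/4d}=o\big(\mu(d/\Gamma^2)\big).
$$

So $\zeta_1/\Gamma$ and $\zeta_3/\Gamma$ tend to zero in conditional probability.

Scales outside $r^{1/4}<\Gamma^2<r^{3/4}$ contribute $O(e^{-\text{const}\cdot r^{3/4}})$. Inside this range, the first term of Eq. (5) dominates, and

$$
\int_0^\ell\mu(d/\Gamma^2)\,dd\simeq\frac{16\,\ell^{5/2}}{\sqrt\pi\,\Gamma^3}\,e^{-\Gamma^2/4\ell}.
$$

Therefore

$$
\overline{\mathcal E}\simeq512\pi(\ell_1\ell_2)^{5/2}\int_0^\infty\frac{d\Gamma}{\Gamma^{11}}\exp\Big[-\frac{\pi^2r}{\Gamma^2}-\frac{\Gamma^2}4\Big(\frac1{\ell_1}+\frac1{\ell_2}\Big)\Big]
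=512\pi\Big(\frac{\ell_1+\ell_2}{2\sqrt{\ell_1\ell_2}}\Big)^5\frac{K_5(\chi)}{\chi^5}.
$$

The Bessel asymptotics $K_5(\chi)\simeq\sqrt{\pi/2\chi}\,e^{-\chi}$ gives Eq. (13).

**Small distance.** Let $\Phi(\Gamma_0)$ be the mean of $e^{-p_1d_1-p_2d_2}$ for the extensions $d_1,d_2$ of the parent beyond a child of height $\Gamma_0$. Equations (10)–(12) give

$$
\Phi(\Gamma_0)=\Gamma_0^2\int_{\Gamma_0}^\infty\frac{d\Gamma}{\Gamma^2}\,s_{p_1}s_{p_2}\,G(\Gamma,\Gamma_0)=1-b\,\Gamma_0^\eta+O(\Gamma_0^2),
$$

$$
b=\frac1{\sqrt5}\int_0^\infty\frac{d\Gamma}{\Gamma^2}\big(\Gamma^{1-\eta}-s_{p_1}s_{p_2}Y\big).
$$

The last integrand is nonnegative by monotonicity in $p_1,p_2$. It is positive at large $\Gamma$, where $s_{p_1}s_{p_2}Y$ decays exponentially. Thus $b>0$.

Let $u,v$ be the extensions beyond $M$ of the lowest arc covering $M$. Every other covering arc is the parent of exactly one covering arc. Subtracting the parents gives

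$$
\overline{e^{-p_1u-p_2v}}=\int_0^\infty\frac{2\,d\Gamma}{\Gamma^2}\,[1-\Phi(\Gamma)]\int dl\,f_\Gamma(l)\,\jmath(l-r).
$$

Here $\jmath(l)=\int_0^le^{-p_1t-p_2(l-t)}dt$ for $l>0$, and $\jmath(l)=0$ otherwise. This function is 1-Lipschitz, and $\jmath(l)\simeq l$ as $l\downarrow0$.

The left side tends to 1 as $r\to0$. Subtract that limit and put $\Gamma=t\sqrt r$. Dominated convergence gives

$$
r^{-\eta/2}\Big(1-\overline{e^{-p_1u-p_2v}}\Big)\to2b\int_0^\infty dt\,t^{\eta-3}\int dl\,f_1(l)\min(t^2l,1).
$$

The bracket is the transform in $\ell_1,\ell_2$ of $P(k=0)=P(u>\ell_1\text{ or }v>\ell_2)$.

By the continuity theorem, $r^{-\eta/2}P(k=0)$ converges to a nonzero, monotone, homogeneous function of $\ell_1,\ell_2$. Such a function is positive and continuous, so the convergence is pointwise. Its value at $\ell_1=\ell_2=1$ defines $2a$. Since $P(k'\ge1)\le\overline{k'}=O(r)$, Eq. (2) gives Eq. (15).

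### C. Convergence in law

Fix $\Lambda$. Let $T$ be the antisymmetric tridiagonal matrix with $T_{j,j+1}=t_j$, and let $\varepsilon_1,\dots,\varepsilon_n$ be the eigenvalues of $|T|$. The ground state $\psi$ is Gaussian, with covariance $C=T/|T|$. The five *regions* are $A_1$, $M$, $A_2$ and the two parts of $X$.

**1. Locality.** Put $\Omega=e^{-\Gamma}$ and $R=\Omega(\Omega-T)^{-1}$. The determinant $\det(\Omega-T)$ is the partition function of monomers of weight $\Omega$ and dimers of weight $t_j^2$. Monomers occur at sites $u_1<v_1<u_2<\cdots$, with $u_i$ odd and $v_i$ even. Their relative weight is

$$
\exp\Big[2\sum_i(U_{v_i}-U_{u_i}-\Gamma)\Big].\tag{16}
$$

By Cramer's rule, $R_{jj}$ is the probability of a monomer at $j$. Likewise, $R_{jj'}^2$ is a product of two probabilities. They are those of the two alternating dimer patterns on $[j,j']$, with unmatched end sites being monomers.

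Call $U_v-U_u$ a *rise* if $u<v$, $u$ is odd and $v$ is even. In the pattern occupying the odd bonds, inserting monomers at $u$ and $v$ is an injection that multiplies the weight by $e^{2(U_v-U_u-\Gamma)}$. The probability of that pattern is thus at most the inverse of this factor.

Let $\delta=\min(\ell_1,r,\ell_2)/20$. Let $D$ be the minimum, over windows of $\lfloor\delta N\rfloor$ spins, of the largest rise in the window. We have shown that

$$
|R_{jj'}|\le e^{\Gamma-D}\quad\text{for }|j-j'|>\beta:=2\delta N+4 .\tag{17}
$$

The same bound holds for

$$
\Pi_\Omega=\frac{\Omega^2}{\Omega^2+|T|^2},\qquad F_\Omega=\frac2\pi\,C\arctan\frac{|T|}\Omega .
$$

Indeed, $\Pi_\Omega$ is the symmetric part of $R$. The matrix $F_\Omega$ is $2/\pi$ times the integral of the antisymmetric part over scales from $-\infty$ to $\Gamma$.

**2. Low-energy modes.** By the theorems of Donsker and Skorokhod, we may assume that $U/\sqrt N$ converges uniformly to a Brownian path $W$. Its variance does not affect the arcs. Then $D/\sqrt N$ has a positive limit, and $\max_j|\ln t_j|=o(\sqrt N)$.

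Almost surely the arc heights are distinct and irrational, and no arc ends at a region boundary. Call a quantity *negligible* if it is $O(e^{-c\sqrt N})$ for some sample-dependent $c>0$. Powers of $n$ do not affect this property.

Let $\Gamma=\theta\sqrt N$ with $\theta>0$ rational, and consider the functional $\sum_i[W(v_i)-W(u_i)-\theta]$. In a maximizer:

- each point is extremal between its neighbors, or we could move it;
- each slope between points has height at least $\theta$, or we could delete its ends;
- no slope or end segment contains a reversal exceeding $\theta$, or we could insert two points.

These conditions characterize the $\theta$-extrema, so the maximizer is unique. Near-maximizers have boundedly many points, as comparison with level $\theta/2$ shows. By compactness, configurations outside a fixed neighborhood of the maximizer lose a fixed amount.

There are at most $n^{2m}$ configurations of $2m$ monomers, and this entropy is absorbed by lowering $\Gamma$ by $2\ln n$ in Eq. (16). Hence, up to negligible probability, there is exactly one monomer near each $\theta$-extremum, and there are no others.

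The mean number of monomers is $\operatorname{Tr}\Pi_\Omega$. It changes negligibly across a range of levels containing no arc height, so the corresponding energy range contains no $\varepsilon_j$. At each rational level, $\Pi_\Omega$ is therefore negligibly close to the spectral projection on $\varepsilon<\Omega$.

Subtract two such projections whose levels enclose exactly one arc height. The difference has rank two and preserves the odd and even sublattices. Its diagonal is concentrated on odd sites near one end of the arc and even sites near the other. It thus consists of two Majorana modes, localized at the two ends and paired by $C$.

Fix a rational $\theta<\lim D/(2\sqrt N)$, and let $\Pi$ be the spectral projection at this level. Every arc covering $A_1$, $M$ or $A_2$ is higher than $\theta$. The matrix $C'=C(1-\Pi)$ is negligibly close to $F_\Omega$. By Eq. (17), both $\Pi$ and $C'$ have negligible entries beyond range $\beta$.

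**3. Factorization.** Let $V$ be the diagonal matrix with values $0,1,2,3$ that jumps at the midpoints of $A_1$, $M$ and $A_2$. Define

$$
V'=\Pi V\Pi+P_+VP_++P_-VP_-,\qquad P_\pm=\tfrac12(1-\Pi\pm iC').
$$

This real symmetric matrix commutes with $\Pi$ and $C'$. Up to negligible errors, it differs from $V$ only within $2\beta$ of the midpoints. To the same accuracy, it is block diagonal in the regions, with spectra in $\{0\}$, $[0,1]$, $[1,2]$, $[2,3]$ and $\{3\}$.

In each of the three unit intervals, choose a threshold at distance at least $1/(2n+2)$ from the spectrum and from the integers. The thresholds split the range of $1-\Pi$ into four $C$-invariant subspaces. Each is supported, up to negligible errors, in the two regions adjacent to one boundary.

These four projections, together with those on the single low-energy modes, form a resolution of the identity $\{P_a\}$. Each $P_a$ commutes with the region projections up to negligible errors.

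Delete the blocks between different regions in $\sum_aaP_a$. The spectral projections $P_a^0$ near the integers then commute exactly with the regions, and are negligibly close to $P_a$. The orthogonal factor of $\sum_aP^0_aP_a$ is a rotation $e^\Xi$ that takes $P_a$ to $P_a^0$, with $\Xi$ negligible. Let $\psi_0$ be the rotated state.

**4. Counting.** In $\psi_0$, each low-energy mode lies in one region. The other modes form four pure Gaussian blocks, one across each boundary.

If a block has an odd number of Majoranas on each side, its antisymmetric covariance on one side has a null vector. This vector is perfectly paired with a mode on the other side. Split off this pair as an extra arc across the boundary. The rest of each block consists of whole fermion modes and has definite parity.

Rotations within a region are unitaries on its spins, so they preserve $\mathcal I$ and $\mathcal E$. Use them to place each block next to its boundary, the extra modes next, and the low-energy modes between them in spatial order.

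Each block then becomes a tensor factor of the spin state, since Jordan–Wigner strings through it are constants. No block meets both $A_1$ and $A_2$, so the blocks contribute to neither measure.

What remains is a non-crossing arc state. It consists of the Brownian arcs higher than $\theta$ and at most four childless arcs between adjacent regions. The latter change neither $k$, nor $k'$, nor the type of any other arc. Thus $\psi_0$ satisfies Eq. (1) exactly.

**5. Continuity.** Expanding the Gaussian unitary gives $\psi_0-\psi=\sum_\sigma c_\sigma\sigma\psi$. The sum is over Pauli strings, and $\sum|c_\sigma|$ is negligible. Fannes' inequality shows that $\mathcal I$ changes negligibly.

For $\mathcal E$, let $\|\phi\|_*$ be the sum of the Schmidt coefficients of $\phi$ across the cut between $A_2$ and the rest. This norm is invariant under Pauli strings, and

$$
\big\|(\operatorname{Tr}_{M\cup X}|\phi\rangle\langle\phi'|)^{\mathsf t_2}\big\|_1\le\|\phi\|_*\|\phi'\|_* .
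$$

It is therefore enough to show that $\ln\|\psi\|_*=o(\sqrt N)$.

The Gaussian Schmidt decomposition bounds $\ln\|\psi\|_*^2$ by the trace norm of the block of $C$ across the cut. Take $\Omega=e^{-\theta'\sqrt N}$, with any $\theta'>0$. By step 2,

$$
\|C-F_\Omega\|_1\le1+\#\{\varepsilon_j<n\Omega\}=O(1).
$$

The block of $(\Omega'-T)^{-1}$ across the cut has rank at most two. Its norm is at most $\min(1/\Omega',\max_jt_j/\Omega'^2)$. Integrating over $\Omega'>\Omega$ bounds the trace norm of the block of $F_\Omega$ by $\text{const}\cdot\theta'\sqrt N+o(\sqrt N)$.

Since $\theta'$ is arbitrary, the claim follows. This proves convergence in law at fixed $\Lambda$.

### D. Convergence of the averages

It suffices to bound the second moments uniformly in $N$. Suppose first that $D\ge\ln^2n$. Put $\Omega=e^{-D/2}$ and $m=\#\{\varepsilon_j<n\Omega\}$. Let $\rho_F$ be the Gaussian state with covariance $F=(1-1/n)F_\Omega$.

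The state $\rho_F$ is diagonal in the same modes as $\psi$. It gives $\psi$ the weight $\prod(1+\nu)/2$, where $\pm i\nu$ are the eigenvalues of $F$. Since $(1+\nu)/2\ge2^{\nu-1}$,

$$
|\psi\rangle\langle\psi|\le2^{1+m/2}\rho_F .
$$

Dephasing the spin marginal of $\rho_F$ in the parity of $A_1$ costs a factor 2 in this operator inequality. The dephased state agrees with the dephased fermionic marginal.

By Eq. (17), the covariance of the fermionic marginal differs by at most $ne^{-D/2}$ from that of a product state $\tau=\tau_1\otimes\tau_2$. Both covariances have norm at most $1-1/n$. The two states are therefore Gibbs states of quadratic Hamiltonians that differ by $n^{O(1)}e^{-D/2}$. Imaginary-time evolution up to time 1 multiplies the coefficients of a Majorana operator by at most $n^{O(1)}$. The Dyson series then bounds the fermionic marginal by $2\tau$ for large $n$.

Altogether, $\rho\equiv\rho_{A_1\cup A_2}\le2^{3+m/2}\tau$. This gives $\mathcal I\le S(\rho\|\tau)\le3+m/2$, where $S(\rho\|\tau)$ is the relative entropy. Hölder's inequality and the invariance of the Hilbert–Schmidt norm under $\mathsf t_2$ give

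$$
\|\rho^{\mathsf t_2}\|_1\le\|\tau^{-1/4}\rho\,\tau^{-1/4}\|_2\le2^{(3+m/2)/2}.
$$

Hence $2\mathcal E\le3+m/2$ as well.

To bound $m$, take any $s\le D/4$. Scan the chain, remove the first spin that creates a rise larger than $s$, and restart. Let $\mathcal N(s)$ be the number of removed spins.

On each remaining piece, the nonzero entries of $T^{-1}$ are $\pm e^{U_v-U_u}$. Its energies are thus at least $e^{-s}/n\ge n\Omega$. Each removal is a perturbation of rank four that splits off two modes, so $m\le6\mathcal N(s)$.

For fixed large $s$, the distances between restarts are i.i.d. By Kolmogorov's inequality, each exceeds $\text{const}\cdot s^2$ with probability at least $\frac12$. By the central limit theorem, each block of $s^2$ spins independently contains a rise larger than $s$ with probability bounded below. Hence

$$
\overline{\mathcal N(s)^4}\le\text{const}\,(1+N/s^2)^4,\qquad P(D<s)\le\text{const}\;e^{-\text{const}\cdot N/s^2}.
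$$

Summing over $s=2^{-j}\sqrt N$ with the Cauchy–Schwarz inequality bounds the second moment of $m$ uniformly. The event $D<\ln^2n$ has superpolynomially small probability, and on it $\mathcal I,\mathcal E\le2L$.

Finally, let $\Lambda\to\infty$. Almost surely, some arc on the line covers both intervals. Once the segment contains this arc and its adjacent slopes, the integers in Eq. (1) no longer change.

These integers are at most $k+1$. In turn, $k$ is at most two plus the number of successive oscillations of $W$ in $A_1$ whose size equals the range of $W$ on $M$. That range is independent of the increments in $A_1$ and has all negative moments, so the bound is integrable. Dominated convergence completes the proof of the theorem.
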